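\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PN}{\mathrm{P}(\N)}
\newcommand{\roth}{[\N]^{\infty}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\sgg}{\mathsf{S}_1(\Gamma,\Gamma)}
\newcommand{\wQN}{\mathrm{wQN}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\sset}[2]{\{\,#1 : #2\,\}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
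\DeclareMathOperator{\Ex}{Ex}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Generalized towers and the additivity of $\mathsf{S}_1(\Gamma,\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space satisfies $\sgg$ if every sequence of its point-cofinite open covers has a selector that is again a point-cofinite cover.
We show that, consistently, a union of fewer than $\fb$ sets of reals with this property fails to have it, and is not even a wQN-space.
This settles the problem whether the additivity of $\sgg$ is provably equal to $\fb$.
The additivity and $\fb$ can be any two uncountable regular cardinals $\kappa<\lambda$.
Assuming $\fb=\fc$, we characterize the additivity in terms of generalized towers.
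We also prove that adding $\aleph_1$ random reals makes the Cantor cube a union of $\aleph_1$ sets satisfying $\sgg$.
\end{abstract}

\maketitle

\section{Introduction}

Put $\N:=\{1,2,\dotsc\}$.
The power set $\PN$ carries the topology of the Cantor cube, and we regard it as a subspace of the real line.
Subspaces of the real line are called \emph{sets of reals}.
An infinite family of proper open subsets of a space is a \emph{$\gamma$-cover} if every point lies outside only finitely many of its members.
A space satisfies $\sgg$ if for all $\gamma$-covers $\cU_1,\cU_2,\dotsc$ of the space, one can choose $U_n\in\cU_n$ so that $\sset{U_n}{n\in\N}$ is a $\gamma$-cover.
This property, due to Scheepers~\cite{coc1}, lies between the Gerlits--Nagy property $\gamma$ and the Hurewicz property.

The property $\sgg$ has a close relative in the theory of function spaces.
Real functions $f_1,f_2,\dotsc$ converge \emph{quasinormally} to zero if there are positive numbers $\eps_n\to0$ such that, at every point $x$, we have $|f_n(x)|\le\eps_n$ for almost all (that is, all but finitely many) $n$.
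Following Bukovsk\'y, Rec{\l}aw and Repick\'y~\cite{brr}, a space is a \emph{QN-space} if every sequence of continuous functions converging pointwise to zero converges quasinormally.
It is a \emph{wQN-space} if every such sequence has a quasinormally convergent subsequence.
For sets of reals, QN implies $\sgg$~\cite{sakai07,tz}, which implies wQN~\cite{wqn}.
Scheepers conjectured that the last implication can be reversed.
This is so in the Laver model, by a theorem of Dow~\cite{dow,mt}, whereas Peng found a counterexample under the Continuum Hypothesis~\cite{peng}.

The \emph{additivity} $\add(\mathbf P)$ of a property $\mathbf P$ is the least number of sets of reals with $\mathbf P$ whose union does not have $\mathbf P$.
The smallest sets of reals that fail $\sgg$, or wQN, have cardinality $\fb$~\cite{coc2,brr}, so both additivities are at most $\fb$.
Scheepers~\cite{wqn} proved that
\[
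\fh\le\add(\sgg)\le\fb.
\]
The Hurewicz property and the Borel version of $\sgg$ have additivity exactly $\fb$~\cite[Corollary~2.4]{add}.
Whether the same is true of $\sgg$ is asked in Tsaban's chapter of \emph{Open Problems in Topology~II}~\cite[Problem~6.13]{opit}, in his survey~\cite[Problem~2.14]{add}, and by Miller and Tsaban~\cite[Section~2]{mt}.
Miller and Tsaban showed that $\fh<\add(\sgg)=\fb$ in the Laver model.
They also used the equality $\add(\sgg)=\fb$ as a hypothesis in a theorem on finite powers, and Szewczak and W{\l}udecka later removed it from that theorem~\cite{szw}.
As far as we know, no model in which the equality fails has been given.

We prove that the equality is not a theorem of ZFC.
For any uncountable regular cardinals $\kappa<\lambda$, it is consistent that
\[
\add(\sgg)=\add(\wQN)=\kappa<\fb=\fc=\lambda.
\]
In ZFC, both additivities are at least $\min\{\fb,\fg\}$.
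If $\fb=\fc$, then they are equal, and they are determined by the behavior of generalized towers under unions.
The main tool comes from the construction, by Szewczak and Weiss, of a $\gamma$-set that is not null-additive~\cite[Section~3]{sw}.
They replace the points of each member of a tower by finite blocks, store arbitrary information in these blocks, and observe that the result is still a generalized tower in the sense of~\cite{szw}.
They store the points of a nonnull set, and we store rates of convergence.
In the last section, a different argument gives a stronger conclusion for $\kappa=\aleph_1$: the union may be the whole Cantor cube.

\section{Unions of generalized towers}

We write $\roth$ and $\Fin$ for the families of infinite and of finite subsets of $\N$.
The $n$th element of a set $a\in\roth$ is $a(n)$, so that $a$ is also an increasing function.
For $a,b\in\roth$, put
\[
I(a,b):=\bigcup_{n\in b}[a(n),a(n+1)),
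\]
where the intervals are taken in $\N$.
The symbols $\le^*$ and $\sub^*$ denote inequality and inclusion with finitely many exceptions.
The cardinal $\fb$ is the least size of a $\le^*$-unbounded subset of $\roth$.
A family $\mathcal G\sub\roth$ is \emph{groupwise dense} if it is downward closed in $(\roth,\sub^*)$ and, for every $a\in\roth$, it contains a set $I(a,b)$.
The cardinal $\fg$ is the least number of groupwise dense families with no common member.
For the pseudointersection, distributivity and splitting numbers $\fp$, $\fh$, $\fs$, see~\cite{blass}.
We use the regularity of $\fb$ and the inequalities $\fp\le\fh\le\min\{\fb,\fg,\fs\}$.

\begin{defn}
A set $X\sub\roth$ is \emph{omitting} if for every $a\in\roth$ there is $b\in\roth$ such that fewer than $\fb$ members of $X$ have infinite intersection with $I(a,b)$.
An omitting set of cardinality at least $\fb$ is a \emph{$\fb$-generalized tower} (Szewczak, W{\l}udecka~\cite{szw}).
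\end{defn}

\begin{thm}\label{thm:char}
Assume that $\fb=\fc$, and let $\kappa<\fb$.
The following are equivalent.
\begin{enumerate}
\item Some union of at most $\kappa$ many $\fb$-generalized towers is not omitting.
\item Some union of at most $\kappa$ subsets of $\PN$ satisfying $\sgg$ is not a wQN-space.
\item $\add(\sgg)\le\kappa$.
\item $\add(\wQN)\le\kappa$.
\end{enumerate}
In particular, $\add(\sgg)=\add(\wQN)$.
\end{thm}

We first express the two properties in a common language.
Let $E$ be the set of all sequences in $(0,1]$ that converge to zero.
A sequence of functions $f_n\colon X\to[0,1]$ is \emph{vanishing} if the functions are upper semicontinuous and converge pointwise to zero.
Given such a sequence, a set $a\in\roth$ is \emph{good} for a set $Y\sub X$ if there is $\eps\in E$ such that every $y\in Y$ satisfies $f_n(y)\le\eps(n)$ for almost all $n\in a$.
Thus $X$ is a wQN-space if and only if every vanishing sequence of continuous functions admits a set that is good for $X$.
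It is a QN-space if and only if $\N$ is always such a set.

\begin{lem}\label{lem:rates}\mbox{}
\begin{enumerate}
\item A set that is good for each of fewer than $\fb$ sets is good for their union.
In particular, every infinite set is good for every set of cardinality less than $\fb$.
\item If $\fb=\fc$, then there is a $\le^*$-increasing cofinal sequence $(\eps_\alpha:\alpha<\fb)$ in $E$ such that $1/\eps_\alpha(n)\in\{1,\dotsc,n\}$ for all $\alpha$ and $n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $g\in\roth$, define $e_g\in E$ by $e_g(n):=1/k$ for $n\in[g(k),g(k+1))$ and $e_g(n):=1$ for $n<g(1)$.
Every member of $E$ lies below some $e_g$, and $g\le^*g'$ implies $e_g\le^*e_{g'}$.
Hence fewer than $\fb$ members of $E$ always have a $\le^*$-bound in $E$, which gives~(1).
For~(2), let $g$ run through a $\le^*$-increasing cofinal sequence in $\roth$ of length $\fb$.
\end{proof}

Whenever $\fb=\fc$ is assumed, we fix a sequence $(\eps_\alpha:\alpha<\fb)$ as in~(2).
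The next two lemmas are known, and their short proofs are included for completeness.

\begin{lem}[Bukovsk\'y~\cite{buk}, Sakai~\cite{sakai09}]\label{lem:usc}
A space $X$ satisfies $\sgg$ if and only if every vanishing sequence on $X$ admits a set that is good for $X$.
\end{lem}

\begin{proof}
$(\Rightarrow)$
Put $U_{k,n}:=\sset{x\in X}{f_n(x)<1/k}$.
If for every $k$ we have $U_{k,n}=X$ for infinitely many $n$, then a subsequence converges uniformly.
Otherwise, there is $k_0$ such that $U_{k,n}\ne X$ whenever $k,n\ge k_0$.
For $k\ge k_0$, the family $\sset{U_{k,n}}{n\ge k}$ is then a $\gamma$-cover.
Choose $n_k\ge k$ such that $\sset{U_{k,n_k}}{k\ge k_0}$ is a $\gamma$-cover.
On some infinite set $K$ of indices, the numbers $n_k$ are strictly increasing and the sets $U_{k,n_k}$ are distinct.
The set $\sset{n_k}{k\in K}$ is good for $X$.

$(\Leftarrow)$
Given $\gamma$-covers $\cU_k$, pick distinct sets $U_{k,1},U_{k,2},\dotsc\in\cU_k$ for each $k$.
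The functions
\[
f_n(x):=\max\bigl(\{0\}\cup\sset{1/k}{k\le n,\ x\notin U_{k,n}}\bigr)
\]
form a vanishing sequence.
Let $a$ be good for $X$, with witness $\eps$.
Choose $n_1<n_2<\dotsb$ in $a$ such that $\eps(n_k)<1/k$ and the sets $U_{k,n_k}$ are distinct.
These sets form a $\gamma$-cover.
\end{proof}

\begin{lem}[{Szewczak, W{\l}udecka~\cite[Theorem~3.1]{szw}}]\label{lem:tower}
If $X\sub\roth$ is omitting, then $X\cup\Fin$ satisfies $\sgg$.
\end{lem}

\begin{proof}
Let $(f_n)$ be a vanishing sequence on $X\cup\Fin$.
Following Galvin and Miller~\cite{gm}, we define $a,m\in\roth$ recursively, starting with $a(1):=1$.
Given $a(n)$, choose $m(n)$, greater than the earlier values of $m$, such that $f_{m(n)}(s)<1/n$ for all $s\sub[1,a(n))$.
By upper semicontinuity, there is $a(n+1)>a(n)$ such that $f_{m(n)}(x)<1/n$ for every $x\in X\cup\Fin$ disjoint from $[a(n),a(n+1))$.

Take $b$ for $a$ as in the definition of an omitting set.
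The set $\sset{m(n)}{n\in b}$ is good for the set of all $x\in X\cup\Fin$ with $x\cap I(a,b)$ finite.
Fewer than $\fb$ points remain, so Lemmas~\ref{lem:rates}(1) and~\ref{lem:usc} apply.
\end{proof}

\begin{lem}\label{lem:gd}
Let $(f_n)$ be a vanishing sequence on a space $Y$.
Suppose that $Y$ satisfies $\sgg$, or that $Y$ is a wQN-space and the functions $f_n$ are continuous.
Then the sets that are good for $Y$ form a groupwise dense family.
\end{lem}

\begin{proof}
The family is clearly downward closed.
Fix $a\in\roth$.
The functions
\[
g_n:=\max\sset{f_m}{m\in[a(n),a(n+1))}
\]
form a vanishing sequence, and they are continuous if the functions $f_m$ are.
Thus some $b$ is good for $Y$ with respect to $(g_n)$.
Then $I(a,b)$ is good for $Y$ with respect to $(f_n)$.
\end{proof}

The following bound is analogous to those for the Menger property~\cite[Corollary~2.9]{add} and for generalized towers~\cite[Lemma~2.3]{szw}.

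\begin{prop}\label{prop:lower}
Both $\add(\sgg)$ and $\add(\wQN)$ are at least $\min\{\fb,\fg\}$.
\end{prop}

\begin{proof}
Consider a union of fewer than $\min\{\fb,\fg\}$ sets with the property in question, and a vanishing sequence on it, consisting of continuous functions in the case of wQN.
By Lemma~\ref{lem:gd}, a single set is good for all summands.
By Lemma~\ref{lem:rates}(1), it is good for the union.
\end{proof}

The next lemma is our version of the block construction from~\cite[Section~3]{sw}.

\begin{lem}\label{lem:code}
Assume that $\fb=\fc$, and let $a\in\roth$.
There are a map $\Phi\colon\roth\to\roth$ and a vanishing sequence of continuous functions on $\Phi[\roth]\cup\Fin$ such that, for every $X\sub\roth$:
\begin{enumerate}
\item If $X$ is omitting, then so is $\Phi[X]$.
\item If $b$ is good for $\Phi[X]$, then fewer than $\fb$ members of $X$ have infinite intersection with $I(a,b)$.
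\end{enumerate}
\end{lem}

\begin{proof}
Define $j\in\roth$ by $j(1):=1$ and $j(n+1):=j(n)+n$.
The block $J_n:=[j(n),j(n+1))$ has $n$ elements.
Enumerate $\roth=\sset{x_\alpha}{\alpha<\fb}$ without repetitions, and put
\[
\Phi(x_\alpha):=\Bigl\{\,j(n)+\frac1{\eps_\alpha(n)}-1 : x_\alpha\cap[a(n),a(n+1))\ne\emptyset\,\Bigr\}.
\]
For $y\in\PN$, let $f_n(y):=1/i$ if the least element of $y\cap J_n$ is $j(n)+i-1$, and $f_n(y):=0$ if $y\cap J_n=\emptyset$.
These functions are continuous, and
\begin{equation}\label{eq:code}
f_n(\Phi(x_\alpha))=
\begin{cases}
\eps_\alpha(n),&\text{if }x_\alpha\cap[a(n),a(n+1))\ne\emptyset,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
Hence $(f_n)$ is vanishing on $\Phi[\roth]\cup\Fin$.

(1)
Fix $c\in\roth$.
Choose $d\in\roth$ such that every interval $[j(d(k)),j(d(k+1)))$ contains at least two elements of $c$.
There is $b\in\roth$ such that $x\cap I(a\circ d,b)$ is finite for all but fewer than $\fb$ sets $x\in X$.
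For each such $x$, the set $\Phi(x)\cap I(j\circ d,b)$ is finite, too.
By the choice of $d$, the set $I(j\circ d,b)$ contains $I(c,b')$ for some $b'\in\roth$.

(2)
Let $\eps$ witness that $b$ is good for $\Phi[X]$, and take $\beta<\fb$ with $2\eps\le^*\eps_\beta$.
If $\alpha\ge\beta$ and $x_\alpha\in X$, then by~\eqref{eq:code}, the set $x_\alpha$ meets $[a(n),a(n+1))$ for only finitely many $n\in b$.
\end{proof}

In the other direction, vanishing sequences give rise to omitting sets.

\begin{lem}\label{lem:decode}
Assume that $\fb=\fc$.
Let $Y$ and $(f_n)$ be as in Lemma~\ref{lem:gd}, and let $A\sub\fb$.
For $\alpha\in A$, let $y_\alpha\in Y$, and let $x_\alpha$ be an infinite subset of $\sset{n}{f_n(y_\alpha)>\eps_\alpha(n)}$.
Then the set $\sset{x_\alpha}{\alpha\in A}$ is omitting.
\end{lem}

\begin{proof}
Fix $a\in\roth$.
By Lemma~\ref{lem:gd}, some set $I(a,b)$ is good for $Y$, and we may take a witness of the form $\eps_\beta$.
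Then $x_\alpha\cap I(a,b)$ is finite for all $\alpha\in A$ with $\alpha\ge\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
$(1)\Rightarrow(2)$
Let $X_\xi$, $\xi<\kappa$, be $\fb$-generalized towers, and let $a$ witness that their union is not omitting.
Apply Lemma~\ref{lem:code} to $a$.
Each set $\Phi[X_\xi]\cup\Fin$ satisfies $\sgg$, by Lemmas~\ref{lem:code}(1) and~\ref{lem:tower}.
By Lemma~\ref{lem:code}(2), no set is good for the union of these sets.

Since $\sgg$ implies wQN, assertion~(2) implies both~(3) and~(4).

Suppose that~(3) or~(4) holds.
Then there are a space $Y=\bigcup_{\xi<\kappa}Y_\xi$ and a vanishing sequence $(f_n)$ on $Y$ such that Lemma~\ref{lem:gd} applies to each $Y_\xi$, but no set is good for $Y$.
Let $(b_\alpha:\alpha<\fb)$ list every member of $\roth$ cofinally often.
For each $\alpha$, there is $y_\alpha\in Y$ such that the set $\sset{n\in b_\alpha}{f_n(y_\alpha)>\eps_\alpha(n)}$ is infinite.
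Choose an infinite subset $x_\alpha$ of this set, different from all $x_\beta$ with $\beta<\alpha$.
By Lemma~\ref{lem:decode}, the sets
\[
X_\xi:=\sset{x_\alpha}{y_\alpha\in Y_\xi}
\]
are omitting.
Every infinite subset of $\N$ contains $\fb$ members of their union.
Since $\fb$ is regular, this remains true after we discard the sets $X_\xi$ of cardinality less than $\fb$.
The remaining sets are $\fb$-generalized towers, and $a=\N$ witnesses that their union is not omitting.
Thus~(1) holds.
\end{proof}

\begin{cor}\label{cor:qn}
Assume that $\fb=\fc$.
Every wQN set of reals is a QN-space if and only if there is no $\fb$-generalized tower.
\end{cor}

\begin{proof}
Let $X$ be a $\fb$-generalized tower, and apply Lemma~\ref{lem:code} to $a=\N$.
Then $\Phi[X]\cup\Fin$ satisfies $\sgg$, and $\N$ is not good for it.
Conversely, let $Y$ be a wQN-space with a vanishing sequence of continuous functions for which $\N$ is not good.
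Then, for all $\alpha<\fb$, we can choose points $y_\alpha$ and distinct sets $x_\alpha$ as in Lemma~\ref{lem:decode}.
These sets form a $\fb$-generalized tower.
\end{proof}

\section{A small union that does not satisfy $\sgg$}

The first part of the following theorem solves the additivity problem.
The second part shows that the values of $\fp$, $\fh$, $\fb$ and $\fc$ do not determine the additivity.

\begin{thm}\label{thm:main}
Let $\kappa<\lambda$ be uncountable regular cardinals with $\lambda^{<\kappa}=\lambda$.
Each of the following statements holds in some ccc extension in which $\fp=\fh=\kappa$ and $\fb=\fc=\lambda$.
\begin{enumerate}
\item There are $\kappa$ subsets of $\PN$ satisfying $\sgg$ whose union is not a wQN-space, and $\add(\sgg)=\add(\wQN)=\kappa$.
\item The properties QN, $\sgg$ and wQN coincide for sets of reals, and their additivity is $\lambda$.
\end{enumerate}
\end{thm}

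For~(1), we add $\kappa$ towers of length $\lambda$ in such a way that every infinite set has infinite intersection with all members of one of them.
The cardinals $\kappa$ and $\lambda$ are fixed throughout this section.

\begin{defn}
Let $\cT=(T_\xi:\xi<\kappa)$ be a sequence of subsets of $\roth$.
For $a\in\roth$, put
\[
\Ex(a,\cT):=\sset{\xi<\kappa}{a\cap t\text{ is finite for some }t\in T_\xi}.
\]
The sequence $\cT$ is \emph{hitting} if $|\Ex(a,\cT)|<\kappa$ for all $a\in\roth$.
\end{defn}

Let $\bbD$ be the tree version of Hechler forcing.
A condition is a tree $p\sub\N^{<\omega}$ with a stem, such that every node of $p$ extending the stem has almost all of its immediate successors in $p$.
The order is inclusion.
Conditions with a common stem are compatible, and the generic branch dominates the ground model.
The next two lemmas adapt standard preservation arguments.
The analysis of $\bbD$-names goes back to Baumgartner and Dordal~\cite{bd}; see also Brendle and Hru\v{s}\'ak~\cite{bh}.

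\begin{lem}\label{lem:step}
A hitting sequence remains hitting after forcing with a ccc poset of cardinality less than $\kappa$, and after forcing with $\bbD$.
\end{lem}

\begin{proof}
Let $\dot a$ be a name for an infinite subset of $\N$.
Since $\kappa$ is regular, it suffices to find a family $\cA\sub\roth$ with $|\cA|<\kappa$ such that, whenever a ground model set $t$ has infinite intersection with every member of $\cA$, the set $\dot a\cap t$ is forced to be infinite.

For a poset of cardinality less than $\kappa$, take the sets
\[
a_p:=\sset{m}{\text{some extension of $p$ forces }m\in\dot a},
\]
where $p$ is a condition.
If $p$ forces $\dot a\cap t\sub[1,n)$, then $a_p\cap t\sub[1,n)$.

Now consider $\bbD$.
For $D\sub\N^{<\omega}$, let $\overline D$ be the least superset of $D$ that contains a node whenever it contains infinitely many of its immediate successors.
By induction on this closure, if a node $s\in\overline D$ of a condition $p$ extends the stem of $p$, then some node of $p$ extending $s$ belongs to $D$.
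Let $D_m$ be the set of stems of conditions forcing $m\in\dot a$, and put
\[
a_s:=\sset{m}{s\in\overline{D_m}}.
\]
Call a pair $(s,n)$ \emph{critical} if $a_s\sub[1,n)$ and $a_{s^\frown k}\not\sub[1,n)$ for infinitely many $k$.
For a critical pair, put
\[
b_{s,n}:=\sset{\min(a_{s^\frown k}\sm[1,n))}{k\in\N,\ a_{s^\frown k}\not\sub[1,n)}.
\]
This set is infinite, because a value attained for infinitely many $k$ would belong to $a_s$.
Let $\cA$ consist of the sets $b_{s,n}$ and of those sets $a_s$ that are infinite.
It is countable.

Suppose that $t$ has infinite intersection with all members of $\cA$, and that a condition $p$ with stem $s_0$ forces $\dot a\cap t\sub[1,n)$.
If $s_0\sub s\in p$ and $m\in a_s$, then $p$ has a node in $D_m$ extending $s$, and so some extension of $p$ forces $m\in\dot a$.
Therefore
\begin{equation}\label{eq:hechler}
a_s\cap t\sub[1,n)\quad\text{whenever }s_0\sub s\in p.
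\end{equation}
In particular, $a_{s_0}$ is finite.
Increasing $n$, we may assume that $a_{s_0}\sub[1,n)$.

There is a critical pair $(s,n)$ with $s_0\sub s\in p$.
Otherwise, we could prune $p$ to a condition $q$ with stem $s_0$ such that $a_s\sub[1,n)$ whenever $s_0\sub s\in q$.
But some extension of $q$ forces $m\in\dot a$ for some $m\ge n$, and its stem $s$ satisfies $m\in a_s$.

For this critical pair, almost all nodes $s^\frown k$ belong to $p$.
By~\eqref{eq:hechler}, the set $b_{s,n}\cap t$ is finite, a contradiction.
\end{proof}

For an iteration $(\bbP_\alpha:\alpha\le\delta)$ over $V$ with a generic filter $G$, we write $V_\alpha:=V[G\cap\bbP_\alpha]$.

\begin{lem}\label{lem:limit}
Consider a finite support iteration of ccc posets of limit length $\delta$, and let $\alpha_0<\delta$.
For $\alpha_0\le\alpha\le\delta$, let $\cT^\alpha=(T^\alpha_\xi:\xi<\kappa)\in V_\alpha$, where the families $T^\alpha_\xi$ increase with $\alpha$ and $T^\delta_\xi=\bigcup_{\alpha_0\le\alpha<\delta}T^\alpha_\xi$.
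Suppose that, whenever $\alpha_0\le\alpha<\delta$, the sequence $\cT^\alpha$ is hitting in $V_\alpha$ and
\[
\Ex(a,\cT^\delta)=\Ex(a,\cT^\alpha)\quad\text{for all }a\in\roth\cap V_\alpha.
\]
Then $\cT^\delta$ is hitting in $V_\delta$.
\end{lem}

\begin{proof}
If $\cf(\delta)>\omega$, then every real in $V_\delta$ appears at an earlier stage, and we are done.
Otherwise, let $\alpha_0<\alpha_1<\dotsb$ converge to $\delta$.
Fix $a\in\roth\cap V_\delta$ and a name $\dot a$ for it.
The set
\[
a_n:=\sset{m}{\text{some $q\in\bbP_\delta$ with $q{\restriction}\alpha_n\in G$ forces }m\in\dot a}
\]
belongs to $V_{\alpha_n}$ and contains $a$.
It suffices to show that $\Ex(a,\cT^\delta)\sub\bigcup_n\Ex(a_n,\cT^{\alpha_n})$.

Suppose that $t\in T^\alpha_\xi$ for some $\alpha<\delta$, and $a\cap t\sub[1,k)$.
Take a $\bbP_\alpha$-name $\dot t$ for $t$ and a condition $p\in G$ forcing $\dot a\cap\dot t\sub[1,k)$.
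Fix $n$ with $\alpha\le\alpha_n$ and $p\in\bbP_{\alpha_n}$.
Let $m\in a_n\cap t$, and let $q$ witness that $m\in a_n$.
Some $r\in G\cap\bbP_{\alpha_n}$ extends $p$ and $q{\restriction}\alpha_n$ and forces $m\in\dot t$.
Since $r$ and $q$ are compatible, we have $m<k$.
Hence $\xi\in\Ex(a_n,\cT^{\alpha_n})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1)
We use a finite support iteration of length $\lambda$ whose iterand at stage $\alpha$ is $\bbM_\alpha*\dot{\bbD}*\dot{\bbS}_\alpha$.
Here $\bbS_\alpha$ is the usual $\sigma$-centered poset, of cardinality less than $\kappa$, that adds a pseudointersection to a centered family of fewer than $\kappa$ sets.
Since $\lambda^{<\kappa}=\lambda$, we can arrange by bookkeeping that every such family in $V_\lambda$ is treated.

The poset $\bbM_\alpha$ adds infinite sets $t_{\xi,\alpha}$, $\xi<\kappa$, with $t_{\xi,\alpha}\sub^*t_{\xi,\beta}$ for $\beta<\alpha$.
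Suppose that the sets $t_{\xi,\beta}$, $\beta<\alpha$, have been added.
In $V_\alpha$, put
\[
T^\alpha_\xi:=\Bigl\{\,[n,\infty)\cap\bigcap_{\beta\in F}t_{\xi,\beta} : n\in\N,\ F\sub\alpha\text{ finite}\,\Bigr\},
\qquad \cT^\alpha:=(T^\alpha_\xi:\xi<\kappa),
\]
where $F=\emptyset$ gives the set $[n,\infty)$.
Let $\bbM_\alpha$ be the finite support product of the Mathias posets of the filter bases $T^\alpha_\xi$.
Thus a condition is a finite partial function $p$ on $\kappa$ with values $p(\xi)=(s,y)$, where $y\in T^\alpha_\xi$ and the \emph{stem} $s$ is a subset of $[1,\min y)$.
A stronger condition may have a larger domain, and may replace $(s,y)$ by $(s',y')$ with $s\sub s'\sub s\cup y$ and $y'\sub y$.
This poset is ccc, being a finite support product of $\sigma$-centered posets.
Let $t_{\xi,\alpha}$ be the union of the stems at the coordinate $\xi$ of the conditions in the generic filter.
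In $V_\lambda$, we have $\fp\ge\kappa$ and $\fb=\fc=\lambda$.

Two conditions are compatible if and only if their values $(s,y)$ and $(s',y')$ at each common coordinate satisfy $s\cup s'\sub(s\cup y)\cap(s'\cup y')$.
In that case, they have a common extension defined on the union of their domains.
In particular, for $\gamma\le\alpha$, we have $\bbM_\gamma\sub\bbM_\alpha$, and compatibility means the same in both posets.

If a set $a\in V_\alpha$ has infinite intersection with all members of $T^\alpha_\xi$, then $a\cap t_{\xi,\alpha}$ is infinite, by genericity.
Every member of $T^{\alpha+1}_\xi$ almost contains $t_{\xi,\alpha}$.
By induction on $\beta$, we obtain
\begin{equation}\label{eq:stable}
\Ex(a,\cT^\beta)=\Ex(a,\cT^\alpha)\quad\text{for }\alpha\le\beta\le\lambda\text{ and }a\in\roth\cap V_\alpha.
\end{equation}

\smallskip
\noindent\textbf{Claim 1.}
\emph{Let $\gamma\le\alpha$, let $J\sub\kappa$ be finite, and let $(u^n_\xi:\xi\in J,\ n\in\N)\in V_\gamma$ be a system of finite sets.
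Suppose that, for all $\xi\in J$ and $y\in T^\gamma_\xi$, we have $u^n_\xi\sub y$ for almost all $n$.
Then, for any sets $y_\xi\in T^\alpha_\xi$, $\xi\in J$, there are infinitely many $n$ such that $u^n_\xi\sub y_\xi$ for all $\xi\in J$.}

\smallskip
We use induction on $\alpha$.
The case $\alpha=\gamma$ and the limit case are immediate.
Assume the claim for $\alpha$, and let $p\in\bbM_\alpha$ with $J\sub\dom p$.
There are arbitrarily large $n$ for which $p$ can be extended by adding $u^n_\xi$ to the stem at $\xi$, simultaneously for all $\xi\in J$.
By genericity, there are infinitely many $n$ such that $u^n_\xi\sub t_{\xi,\alpha}$ for all $\xi\in J$.
Every member of $T^{\alpha+1}_\xi$ contains a set $t_{\xi,\alpha}\cap[k,\infty)$, and $u^n_\xi\sub[k,\infty)$ for almost all $n$.
This gives the claim for $\alpha+1$.

\smallskip
\noindent\textbf{Claim 2.}
\emph{For every $\alpha\le\lambda$, the sequence $\cT^\alpha$ is hitting in $V_\alpha$.}

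\smallskip
For $\alpha=0$ this is trivial, and at limit stages it follows from~\eqref{eq:stable} and Lemma~\ref{lem:limit}.
Assume the claim for all ordinals up to and including $\alpha$.
Work in $V_\alpha$, and let $\dot a$ be an $\bbM_\alpha$-name for an infinite subset of $\N$.
By Lemma~\ref{lem:step}, it suffices to find $Z\sub\kappa$ with $|Z|<\kappa$ such that $\dot a\cap\dot t_{\zeta,\alpha}$ is forced to be infinite for every $\zeta\in\kappa\sm Z$.

For each $m$, let $W_m$ be an antichain that is maximal among the conditions forcing $m\in\dot a$.
Let $K$ be the union of the domains of all conditions in $\bigcup_mW_m$; it is countable.
There is an ordinal $\gamma\le\alpha$ with $\cf(\gamma)\le\omega$ such that $(W_m:m\in\N)\in V_\gamma$ and $W_m\sub\bbM_\gamma$ for all $m$.
Indeed, if $\cf(\alpha)\le\omega$, take $\gamma:=\alpha$.
Otherwise, note that each condition is described by finitely many ordinals and natural numbers.
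By the ccc, the countably many descriptions involved appear together before stage $\alpha$, so every sufficiently large successor ordinal $\gamma<\alpha$ works.

Since $\cf(\gamma)\le\omega$, we can fix in $V_\gamma$, for each $\xi<\kappa$, sets $y^1_\xi\supseteq y^2_\xi\supseteq\dotsb$ in $T^\gamma_\xi$ such that every member of $T^\gamma_\xi$ contains one of them.
Let $\bar s=(s_\xi:\xi\in J)$ be a tuple of finite sets indexed by a finite set $J\sub K$.
For all sufficiently large $n$, the function
\[
p_{\bar s,n}:=\bigl((s_\xi,y^n_\xi):\xi\in J\bigr)
\]
is a condition.
For these $n$, put
\[
a_{\bar s,n}:=\sset{m}{p_{\bar s,n}\text{ is compatible with a member of }W_m}.
\]
This set belongs to $V_\gamma$, and it is infinite because $p_{\bar s,n}$ forces $\dot a\sub a_{\bar s,n}$.
There are countably many pairs $(\bar s,n)$.
By the inductive hypothesis for $\gamma$, the set
\[
Z:=K\cup\bigcup_{\bar s,n}\Ex(a_{\bar s,n},\cT^\gamma)
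\]
has cardinality less than $\kappa$.

Fix $\zeta\in\kappa\sm Z$, a number $k$, and a condition $p\in\bbM_\alpha$ with $\zeta\in\dom p$.
Write $p(\xi)=(s_\xi,y_\xi)$, and put $J:=K\cap\dom p$ and $\bar s:=(s_\xi:\xi\in J)$.
In $V_\gamma$, choose for all sufficiently large $n$ a number $m_n\in a_{\bar s,n}\cap y^n_\zeta$ greater than $k$, and a condition $q_n\in\bbM_\gamma$ with $\dom q_n\sub K$ that extends $p_{\bar s,n}$ and a member of $W_{m_n}$.
For $\xi\in J$, let $u^n_\xi$ be the stem of $q_n(\xi)$ with $s_\xi$ removed, and let $u^n_\zeta:=\{m_n\}$.
Then $u^n_\xi\sub y^n_\xi$ for all $\xi\in J\cup\{\zeta\}$.
By Claim~1, there is $n$ such that
\[
u^n_\xi\sub y_\xi\quad\text{for all }\xi\in J\cup\{\zeta\}.
\]
The common coordinates of $p$ and $q_n$ are those in $J$, so $p$ and $q_n$ are compatible.
Since $\zeta\notin\dom q_n$ and $m_n\in y_\zeta$, they have a common extension whose stem at $\zeta$ contains $m_n$.
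This extension forces $m_n\in\dot a\cap\dot t_{\zeta,\alpha}$.
As $m_n>k$, Claim~2 follows.

\smallskip
In $V_\lambda$, put $X_\xi:=\sset{t_{\xi,\alpha}}{\alpha<\lambda}$.
Let $a\in\roth\cap V_\alpha$.
By genericity, $t_{\xi,\alpha}$ is disjoint from $I(a,b)$ for some $b\in\roth$.
Then $t_{\xi,\beta}\cap I(a,b)$ is finite for all $\beta\ge\alpha$.
Also $t_{\xi,\alpha}\notin V_\alpha$, so $|X_\xi|=\lambda$.
Thus each $X_\xi$ is a $\fb$-generalized tower.

By Claim~2, for every $b\in\roth$ there is $\xi<\kappa$ such that all members of $X_\xi$ have infinite intersection with $b=I(\N,b)$.
Hence $\bigcup_{\xi<\kappa}X_\xi$ is not omitting.
Theorem~\ref{thm:char} provides the required subsets of $\PN$.
Together with Proposition~\ref{prop:lower}, it gives
\[
\kappa\le\fp\le\fh\le\add(\sgg)=\add(\wQN)\le\kappa.
\]

(2)
This part follows the reflection idea that Dow used in the Laver model~\cite{dow}.
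Iterate as in~(1), but without the posets $\bbM_\alpha$.
Again $\fp\ge\kappa$ and $\fb=\fc=\lambda$ in $V_\lambda$.

Suppose that $(\alpha_\xi:\xi<\kappa)\in V$ is a strictly increasing sequence with supremum $\delta<\lambda$, and that $\cT=(T_\xi:\xi<\kappa)\in V_\delta$ has the following property:
\begin{equation}\label{eq:reflect}
t\cap a\text{ is infinite for all }\xi<\kappa,\ t\in T_\xi\text{ and }a\in\roth\cap V_{\alpha_\xi}.
\end{equation}
Every real in $V_\delta$ belongs to some $V_{\alpha_\xi}$, so $\cT$ is hitting in $V_\delta$.
By Lemmas~\ref{lem:step} and~\ref{lem:limit}, it is hitting in $V_\lambda$.
We apply this observation twice.

First, let $c_\xi$ be the set of places where the Hechler real added at stage $\xi$ is even.
Then~\eqref{eq:reflect} holds for $\alpha_\xi:=\xi$ and $T_\xi:=\{c_\xi,\N\sm c_\xi\}$.
Thus $\sset{c_\xi}{\xi<\kappa}$ is a splitting family in $V_\lambda$, and $\kappa\le\fp\le\fh\le\fs\le\kappa$.

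Second, suppose that a condition $p$ forces that $\dot X$ is a $\fb$-generalized tower.
Fix $\alpha<\lambda$.
The dominating real added at stage $\alpha$ yields $a\in\roth$ such that every infinite set in $V_\alpha$ meets almost all intervals $[a(n),a(n+1))$.
Hence there is a name $\dot t$, for a set of the form $I(a,b)$, such that $p$ forces that $\dot t$ has infinite intersection with all infinite sets in $V_\alpha$, but with fewer than $\lambda$ members of $\dot X$.
By the ccc, we may take $\dot t$ to be a $\bbP_{\alpha'}$-name, where $\alpha<\alpha'<\lambda$.
Repeating this step $\kappa$ times in $V$, we obtain an increasing sequence of ordinals $\alpha_\xi$ and corresponding $\bbP_{\alpha_{\xi+1}}$-names $\dot t_\xi$.
If the generic filter contains $p$, then the families $T_\xi:=\{t_\xi\}$ satisfy~\eqref{eq:reflect}, so they form a hitting sequence in $V_\lambda$.
Since $\lambda$ is regular and $\kappa<\lambda$, some member of $X$ has finite intersection with every $t_\xi$, a contradiction.

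Thus there is no $\fb$-generalized tower in $V_\lambda$.
Apply Corollary~\ref{cor:qn} and Theorem~\ref{thm:char}.
\end{proof}

\begin{rem}
Under the Generalized Continuum Hypothesis, all uncountable regular cardinals $\kappa<\lambda$ satisfy the assumption of Theorem~\ref{thm:main}.
In each of our models, $\add(\sgg)$ is equal to one of Scheepers's two bounds.
We do not know whether $\fh<\add(\sgg)<\fb$ is consistent.
\end{rem}

\section{Covering the Cantor cube by $\aleph_1$ sets}

The space $\PN$ does not satisfy $\sgg$~\cite{coc2}.
Let $\mathbb B$ be the measure algebra of $\{0,1\}^{\omega_1}$.
It is ccc, and every function in $\N^\N$ that it adds is bounded by a ground model function.
Therefore it does not change the value of $\fb$.

\begin{thm}\label{thm:random}
Let $G$ be $\mathbb B$-generic over $V$.
The following statements hold in $V[G]$.
\begin{enumerate}
\item The set $\PN\cap V$ satisfies $\sgg$.
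\item The space $\PN$ is an increasing union of $\aleph_1$ sets satisfying $\sgg$.
In particular, $\add(\sgg)=\aleph_1$, whatever the value of $\fb$.
\end{enumerate}
\end{thm}

The proof replaces a choice of indices by an average, and then samples from this average.
The averages come from a classical result.

\begin{lem}[Pt\'ak~\cite{ptak}]\label{lem:ptak}
Let $\mathcal F$ be a family of finite subsets of an infinite set $M$, and let $\eta>0$.
Suppose that for every finitely supported probability measure $\mu$ on $M$, there is $F\in\mathcal F$ with $\mu(F)\ge\eta$.
Then $M$ has an infinite subset each of whose finite subsets is contained in a member of $\mathcal F$.
\end{lem}

\begin{cor}\label{cor:ptak}
Let $(g_n)$ be a vanishing sequence on a compact space, $\eta>0$ and $l\in\N$.
There is a finitely supported probability measure $\mu$ on $[l,\infty)$ such that $\sum_n\mu(\{n\})g_n(x)\le2\eta$ for all points $x$.
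\end{cor}

\begin{proof}
The sets $F_x:=\sset{n\ge l}{g_n(x)\ge\eta}$ are finite.
Suppose that every finite subset of an infinite set $a$ is contained in some $F_x$.
Then the closed sets $\sset{x}{g_n(x)\ge\eta}$, $n\in a$, have a common point by compactness, contrary to pointwise convergence.
By Lemma~\ref{lem:ptak}, there is $\mu$ with $\mu(F_x)<\eta$ for all $x$.
This measure is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
(1)
Work in $V$.
We identify $\mathbb B$-names for reals with random variables on $\{0,1\}^{\omega_1}$.
A Borel statement about countably many such names is forced if and only if it holds almost surely.

Let $(\dot f_n)$ be forced to be a vanishing sequence on $\PN\cap V$.
For $x\in\PN$, let $\varphi_{n,x}$ be the random variable corresponding to $\dot f_n(\check x)$.
By upper semicontinuity, the sequence $(f_n)$ is determined by a single real: the set of triples $(n,U,q)$, with $U$ basic clopen and $q$ rational, such that $f_n<q$ on $U\cap V$.
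Hence there is a countable set $C\sub\omega_1$ such that all variables $\varphi_{n,x}$ may be taken to depend only on the coordinates in $C$.

Let $g_n(x):=\mathbb E\,\varphi_{n,x}$ be the expected value.
By bounded convergence, $g_n(x)\to0$ for every $x$.
If $x_i\to x$, then $\limsup_i\varphi_{n,x_i}\le\varphi_{n,x}$ almost surely, and Fatou's lemma gives $\limsup_ig_n(x_i)\le g_n(x)$.
Thus $(g_n)$ is, in $V$, a vanishing sequence on the compact space $\PN$.
By Corollary~\ref{cor:ptak}, there are finitely supported probability measures $\mu_1,\mu_2,\dotsc$ on $\N$, each supported above the support of the previous one, such that
\[
\sum_n\mu_k(\{n\})g_n(x)\le4^{-k}\quad\text{for all $k$ and $x$.}
\]

Let $\nu_k$ be a random variable with distribution $\mu_k$ that depends only on coordinates outside $C$.
Fix $x\in\PN$.
By independence,
\[
\mathbb E\sum_k2^k\varphi_{\nu_k,x}=\sum_k2^k\sum_n\mu_k(\{n\})g_n(x)\le1.
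\]
So it is forced that $\dot f_{\nu_k}(\check x)\le2^{-k}$ for almost all $k$.
This holds for every $x\in\PN\cap V$, and the variables $\nu_k$ do not depend on $x$.
In $V[G]$, their values form a strictly increasing sequence whose range is good for $\PN\cap V$.
Apply Lemma~\ref{lem:usc}.

(2)
For $\xi<\omega_1$, let $V_\xi$ be the extension of $V$ by the first $\xi$ coordinates of the generic point.
The model $V[G]$ is generic over $V_\xi$ for the measure algebra of $\{0,1\}^{\omega_1\sm\xi}$.
By~(1), each set $\PN\cap V_\xi$ satisfies $\sgg$ in $V[G]$.
Every real in $V[G]$ belongs to some $V_\xi$.
\end{proof}

\begin{rem}
If $\fb=\fc>\aleph_1$ in $V$, then the same holds in $V[G]$.
By Theorems~\ref{thm:char} and~\ref{thm:random}, the model $V[G]$ then contains $\aleph_1$ many $\fb$-generalized towers whose union is not a $\fb$-generalized tower.
This happens even if $V$ has no $\fb$-generalized tower at all, as in the proof of Theorem~\ref{thm:main}(2).
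\end{rem}

\begin{thebibliography}{99}

\bibitem{bd} J. Baumgartner, P. Dordal, \emph{Adjoining dominating functions}, J. Symbolic Logic \textbf{50} (1985), 94--101.

\bibitem{blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{bh} J. Brendle, M. Hru\v{s}\'ak, \emph{Countable Fr\'echet Boolean groups: an independence result}, J. Symbolic Logic \textbf{74} (2009), 1061--1068.

\bibitem{buk} L. Bukovsk\'y, \emph{On $\mathrm{wQN}_*$ and $\mathrm{wQN}^*$ spaces}, Topology Appl. \textbf{156} (2008), 24--27.

\bibitem{brr} L. Bukovsk\'y, I. Rec{\l}aw, M. Repick\'y, \emph{Spaces not distinguishing pointwise and quasinormal convergence of real functions}, Topology Appl. \textbf{41} (1991), 25--40.

\bibitem{dow} A. Dow, \emph{Two classes of Fr\'echet--Urysohn spaces}, Proc. Amer. Math. Soc. \textbf{108} (1990), 241--247.

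\bibitem{gm} F. Galvin, A. Miller, \emph{$\gamma$-sets and other singular sets of real numbers}, Topology Appl. \textbf{17} (1984), 145--155.

\bibitem{coc2} W. Just, A. Miller, M. Scheepers, P. Szeptycki, \emph{The combinatorics of open covers II}, Topology Appl. \textbf{73} (1996), 241--266.

\bibitem{mt} A. Miller, B. Tsaban, \emph{Point-cofinite covers in the Laver model}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3313--3321; arXiv:0910.4063.

\bibitem{peng} Y. Peng, \emph{Scheepers' conjecture and the Scheepers diagram}, Trans. Amer. Math. Soc. \textbf{376} (2023), 1199--1229.

\bibitem{ptak} V. Pt\'ak, \emph{A combinatorial lemma on the existence of convex means and its application to weak compactness}, in: Proc. Sympos. Pure Math. VII, Amer. Math. Soc., 1963, 437--450.

\bibitem{sakai07} M. Sakai, \emph{The sequence selection properties of $C_p(X)$}, Topology Appl. \textbf{154} (2007), 552--560.

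\bibitem{sakai09} M. Sakai, \emph{Selection principles and upper semicontinuous functions}, Colloq. Math. \textbf{117} (2009), 251--256.

\bibitem{coc1} M. Scheepers, \emph{Combinatorics of open covers I: Ramsey theory}, Topology Appl. \textbf{69} (1996), 31--62.

\bibitem{wqn} M. Scheepers, \emph{Sequential convergence in $C_p(X)$ and a covering property}, East-West J. Math. \textbf{1} (1999), 207--214.

\bibitem{sw} P. Szewczak, T. Weiss, \emph{Null sets and combinatorial covering properties}, arXiv preprint, June 2020.

\bibitem{szw} P. Szewczak, M. W{\l}udecka, \emph{Unbounded towers and products}, Ann. Pure Appl. Logic \textbf{172} (2021), 102900; arXiv:1912.02528.

\bibitem{add} B. Tsaban, \emph{Additivity numbers of covering properties}, in: Selection Principles and Covering Properties in Topology, Quaderni di Matematica \textbf{18}, 2006; arXiv:math/0604451.

\bibitem{opit} B. Tsaban, \emph{Selection principles and special sets of reals}, in: Open Problems in Topology II, Elsevier, 2007; arXiv:math/0609601.

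\bibitem{tz} B. Tsaban, L. Zdomskyy, \emph{Hereditarily Hurewicz spaces and Arhangel'ski\u{\i} sheaf amalgamations}, J. Eur. Math. Soc. \textbf{14} (2012), 353--372.

\end{thebibliography}

\end{document}
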